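\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat*{\section}{\scshape\centering\large}
\titleformat*{\subsection}{\bfseries}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Stability of the Double-Cusp Spacetimes
Under ${\rm T}^2$-Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expanding vacuum cosmologies are expected to display the Thurston
decomposition of their Cauchy surfaces at late times. The double cusps are
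explicit models for a torus neck between two hyperbolic pieces of that
decomposition. Bellati and Reiris proved that they are stable under small
$\T^2$-symmetric perturbations, with decay $(t+1)e^{-t}$ in a weighted $H^3$
norm. We give a short, self-contained proof of their theorem, including its
assertion of long-time existence for large data. One conserved energy of the
linearized equations controls derivatives of all orders, and one contraction
produces the nonlinear solution together with its decay. The proof works in the
weighted $H^k$ norm for every $k\geq3$. It also recovers their theorem on large
polarized perturbations.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question in General Relativity is what an expanding vacuum universe
looks like at late times. The work of Fischer--Moncrief \cite{FM} and Anderson
\cite{A1} ties the answer to the Thurston decomposition of the Cauchy surface.
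In this connection, Anderson \cite{A2} asked for a solution whose rescaled
slices split into two cusped hyperbolic manifolds joined by an ever thinner
torus neck. Reiris \cite{Re} found explicit $\T^2$-symmetric models for the
neck, the double cusps. Bellati and Reiris \cite{BR} proved that these are
future stable within their symmetry class. The purpose of this article is to
give a simpler proof of that theorem.

The problem is one of stability for a geodesic segment of the hyperbolic plane,
viewed as a wave map. The proof in \cite{BR}, the only one we know of, rescales
the unknowns by weights that depend on the solution and then estimates energies
of the nonlinear system. It uses separate energies for time and space
derivatives, lemmas converting each family into the other, a structural
analysis of the rescaled nonlinearity, and a uniform $C^0$ bound drawn from the
energy-momentum tensor. A continuity argument is run at two successive orders
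for smooth compactly supported perturbations, and a limiting argument then
reaches general data.

None of these steps is needed here. We freeze the weights at their background
values and apply them only to the linearized equations. Those equations are
autonomous, so their flow commutes with its generator, and the bound
$(t+1)e^{-t}$ passes from the lowest norm to all higher ones. The remaining
terms are left in the original variables, where the Leibniz rule shows that
they decay like the square of this rate. Duhamel's formula is then a
contraction on the whole half-line $t\geq0$, directly in the space to which the
data belong.

The ingredients have the following origins. The weights, the positive
potentials they produce, the lowest order energy and the estimates for the area
function are taken from \cite{BR}, and are derived again below. The fixed point
scheme is the classical principle of linearized stability of Lyapunov and
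Perron, in the semigroup setting of \cite{Se,P}. Long-time existence rests on
the light cone estimate that Moncrief \cite{M} used for Gowdy spacetimes; see
also Gu \cite{G} and Ringstr\"om \cite[Section 3]{Ri}. A version of it appears
in \cite{BR}. We apply it on compact triangles, where no information at spatial
infinity is required. In other settings, the stability of geodesics as wave
maps was studied by Sideris \cite{Si} and, for damped wave maps on the circle,
by Coron, Krieger and Xiang \cite{CKX}. Apart from textbook facts on
semigroups, no result from any of these works is assumed.

\section{The double cusps and their evolution equations}

Throughout, we write
\[
\Box=\partial_t^2-\partial_x^2,\qquad \partial_\pm=\partial_t\pm\partial_x,
\qquad Q(f,g)=f_tg_t-f_xg_x,\qquad c=\cosh(2x).
\]
The metrics under study live on $\R_t\times\R_x\times\T^2$ and have the form
\[
e^{2a}(-dt^2+dx^2)+Re^{2W}d\theta_1^2+Re^{-2W}(d\theta_2-q\,d\theta_1)^2,
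\]
with $a$, $R>0$, $W$ and $q$ functions of $(t,x)$. The vacuum evolution
equations are
\begin{gather}
\Box R=0,\label{eq:R}\\
\Box W+Q(\log R,W)+\tfrac12e^{-4W}Q(q,q)=0,\label{eq:W}\\
\Box q+Q(\log R-4W,q)=0,\label{eq:q}\\
\Box a=\tfrac14Q(\log R,\log R)-Q(W,W)-\tfrac14e^{-4W}Q(q,q).\label{eq:a}
\end{gather}
There are also two constraints, which involve $a$ and are not needed for the
results below. Equations \eqref{eq:W} and \eqref{eq:q} form a wave map system
whose target is the hyperbolic plane with metric $4dW^2+e^{-4W}dq^2$.

Up to an isometry of the target, a double cusp is a solution
\begin{gather*}
R_b=R_0e^{2t}c,\qquad W_b=W_1+W_0\arctan(e^{2x}),\qquad q_b=0,\\
a_b=a_0-\tfrac14(1+W_0^2)\log c+\tfrac12(3+W_0^2)t,
\end{gather*}
with constants $R_0>0$, $W_0\neq0$, $W_1$ and $a_0$. We fix one, and all
constants may depend on it. Note that $W_b$ is bounded and that $W_b'=W_0/c$.

Section \ref{sec:statements} states the results. Long-time existence is proved
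in Section \ref{sec:existence} and the main theorem in Section
\ref{sec:stability}. Section \ref{sec:further} treats large polarized data and
the function $a$.

\section{Statements of the results}\label{sec:statements}

\subsection{Norms and spaces.}

We use the norms of \cite{BR}. For functions of $x\in\R$, let
\[
\norm{f}_{C^j}=\sum_{i=0}^j\sup|f^{(i)}|,\qquad
\norm{f}_{\Ht^j}^2=\sum_{i=0}^j\int_\R (f^{(i)})^2\,c\,dx.
\]
The space $\Ht^j$ is the completion of $C_c^\infty(\R)$ in the second norm. By
cutting off and mollifying, it consists of all $f\in H^j$ for which this norm
is finite. In particular $W_b'\in\Ht^j$ for every $j$. For $j\geq1$ we have
\begin{equation}\label{eq:products}
\begin{gathered}
\norm{f}_{C^{j-1}}\leq C\norm{f}_{\Ht^j},\\
\norm{fg}_{\Ht^j}\leq C\norm{f}_{C^j}\norm{g}_{\Ht^j},\qquad
\norm{fg}_{\Ht^j}\leq C\norm{f}_{\Ht^j}\norm{g}_{\Ht^j}.
\end{gathered}
\end{equation}
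The first inequality is Sobolev's, since $c\geq1$. The other two follow from
the Leibniz rule. For the last, observe that each Leibniz term has a factor
with at most $j-1$ derivatives, to which the first inequality applies.

The perturbation $r=R-R_b$ is measured at time $t$ by
\[
m_0(t)=\norm{r}_{C^0}+\norm{r_t}_{C^0},\qquad
m_k(t)=\norm{r}_{C^k}+\norm{r_t}_{C^{k-1}}\quad(k\geq1).
\]
For the wave map we set
\[
w=W-W_b,\qquad U=(w,w_t,q,q_t),\qquad X_k=(\Ht^k\times\Ht^{k-1})^2.
\]
The norm of $X_k$ is the sum of the norms of the four components, and
$\Mt_k(t)=\norm{U(t)}_{X_k}$. Initial data for \eqref{eq:R}--\eqref{eq:q} are
called \emph{$k$-admissible} if
\[
m_0(0)<2R_0/3,\qquad m_k(0)<\infty,\qquad U(0)\in X_k.
\]
The second condition includes that the data of $R$ are of class
$C^k\times C^{k-1}$. Finally, we abbreviate the decay rate as
\[
\beta(t)=(t+1)e^{-t}\leq1\qquad(t\geq0).
\]

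\subsection{Long-time existence and stability of $(W,q)$.}

The next three statements contain Theorems 3.1, 3.3 and 3.4 of \cite{BR},
respectively.

\begin{theorem}[Long-time existence]\label{th:existence}
Suppose that, at $t=0$, the functions $R,W,q$ are $C^2$, the functions
$R_t,W_t,q_t$ are $C^1$, and $m_0(0)<2R_0/3$. Then
\eqref{eq:R}--\eqref{eq:q} has exactly one $C^2$ solution on
$[0,\infty)\times\R$ with these data.
\end{theorem}

By \eqref{eq:products}, this applies to all $k$-admissible data with $k\geq3$.

\begin{theorem}[Polarized stability]\label{th:polarized}
Let $k\geq3$. For $k$-admissible data with $q=q_t=0$ at $t=0$, the solution is
of class $C^{k-1}$, has $q\equiv0$, and satisfies
\begin{equation}\label{eq:decay}
\Mt_k(t)\leq C(t+1)e^{-t}\big(\Mt_k(0)+m_k(0)\big)\qquad\text{for all }t\geq0,
\end{equation}
where $C$ depends only on $k$ and on an upper bound for $m_k(0)$.
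\end{theorem}

The main theorem is the following.

\begin{theorem}[Non-polarized stability]\label{th:main}
Let $k\geq3$. All $k$-admissible data have a unique $C^2$ solution on
$[0,\infty)\times\R$. There are $\delta,C>0$, depending only on $k$ and the
background, such that \eqref{eq:decay} holds whenever $m_k(0)<\delta$ and
$\Mt_k(0)<\delta$.
\end{theorem}

In \cite{BR} this is proved for $k=3$, under the further hypothesis that the
data of $r$ and their derivatives tend to zero at infinity.

\subsection{Stability of $a$.}

The last metric coefficient is controlled as in \cite[Theorem 3.6]{BR}.

\begin{corollary}\label{cor:a}
Assume the smallness conditions of Theorem \ref{th:main} with $k=3$, and put
$\varepsilon=\Mt_3(0)+m_3(0)$. If $a$ is a $C^2$ solution of \eqref{eq:a} and
$\hat a=a-a_b$, then for all $t\geq0$
\begin{align*}
\norm{\hat a(t)}_{C^0}&\leq\norm{\hat a(0)}_{C^0}
 +\tfrac12\norm{\hat a_t(0)}_{L^1}+C\varepsilon,\\
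\norm{\partial_\pm\hat a(t)}_{C^0}&\leq
 \norm{\partial_\pm\hat a(0)}_{C^0}+C\varepsilon.
\end{align*}
\end{corollary}

\section{Proof of the long-time existence}\label{sec:existence}

\subsection{The area function.}

Equation \eqref{eq:R} is solved by d'Alembert's formula, so from now on $R$ is
a known coefficient.

\begin{proposition}\label{prop:R}
If $m_0(0)<2R_0/3$, then $R\geq R_b/3$ for $t\geq0$. If also $m_k(0)\leq B$,
then $\rho=\log(R/R_b)$ is of class $C^k$ and, for $t\geq0$,
\begin{equation}\label{eq:rho}
|\partial^\alpha\rho|\leq C(k,B)\,m_k(0)\,\beta(t)^2/c,
\qquad 1\leq|\alpha|\leq k.
\end{equation}
\end{proposition}

\begin{proof}
D'Alembert's formula gives $|r|\leq(t+1)m_0(0)$, and
$|\partial^\alpha r|\leq m_k(0)$ for $1\leq|\alpha|\leq k$. Put $\eta=r/R_b$.
Since $(t+1)e^{-2t}\leq\beta^2\leq1$, we get $|\eta|\leq2/3$. The function
$1/R_b$ and each of its derivatives are $O(e^{-2t}/c)$, so
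$|\partial^\alpha\eta|\leq Cm_k(0)\beta^2/c$ for $|\alpha|\leq k$. Now apply
the chain rule to $\rho=\log(1+\eta)$, using $1+\eta\geq1/3$.
\end{proof}

\subsection{The light cone estimate on a triangle.}

Fix $L>0$ and let $\Delta=\{t\geq0,\ t+|x|\leq L\}$. The following lemma is
classical (compare \cite[Chapter V]{CH}). We include the proof because our
coefficients are only $C^1$.

\begin{lemma}\label{lem:picard}
Let $f:\Delta\times\R^6\to\R^2$ be $C^1$ with compact support. For data of
class $C^2\times C^1$ on $[-L,L]$, the system
$\Box\phi=f(t,x,\phi,\partial\phi)$ has exactly one solution in $C^2(\Delta)$.
\end{lemma}

\begin{proof}
Let $\phi^0$ be the free wave with the given data. Let $Ig(t,x)$ be half the
integral of $g$ over the backward characteristic triangle of $(t,x)$, so that
\begin{equation}\label{eq:I}
\partial_\pm Ig(t,x)=\int_0^tg\big(s,x\pm(t-s)\big)\,ds.
\end{equation}
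For $g\in C^1$ we have $Ig\in C^2$, $\Box Ig=g$ and $\partial_xIg=Ig_x$. If all
sup norms on $\Delta$ are weighted by $e^{-\lambda t}$, then $I:C^0\to C^1$ has
norm $O(1/\lambda)$. So for large $\lambda$ the map
$\phi\mapsto\phi^0+If(t,x,\phi,\partial\phi)$ is a $\frac12$-contraction of
$C^1(\Delta)$. This gives uniqueness, and the iterates $\phi^n\in C^2$ of
$\phi^0$ converge in $C^1$.

Their derivatives $\psi^n=\phi^n_x$ satisfy $\psi^{n+1}=T_n\psi^n$, where
\[
T_n\psi=\psi^0+I(f_x+f_\phi\psi+f_{\partial\phi}\,\partial\psi)
\]
and the derivatives of $f$ are evaluated along $\phi^n$. For large $\lambda$,
the $T_n$ are also $\frac12$-contractions of $C^1(\Delta)$, and they converge
pointwise to a $\frac12$-contraction $T$. If $T\psi=\psi$, then
$\norm{\psi^{n+1}-\psi}\leq\frac12\norm{\psi^n-\psi}+\norm{T_n\psi-T\psi}$, so
$\psi^n\to\psi$ in $C^1$. Hence
$\phi^{n+1}_{tt}=\phi^{n+1}_{xx}+f(t,x,\phi^n,\partial\phi^n)$ converges
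uniformly as well, and $\phi^n$ converges in $C^2$ to a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence}]
Let $\phi=(W,q)$ be a $C^2$ solution on $\Delta\cap\{t\leq t_0\}$, and put
$\zeta_\pm=2\partial_\pm W+ie^{-2W}\partial_\pm q$. We have
$\Box=\partial_+\partial_-$ and
$2Q(f,g)=\partial_+f\,\partial_-g+\partial_-f\,\partial_+g$. Therefore
\eqref{eq:W} and \eqref{eq:q} are equivalent to the real and imaginary parts of
\[
\partial_\mp\zeta_\pm=i(\operatorname{Im}\zeta_\mp)\,\zeta_\pm
-\frac{(\partial_+R)\,\zeta_-+(\partial_-R)\,\zeta_+}{2R}.
\]
The first term on the right does not contribute to $\partial_\mp|\zeta_\pm|^2$.
Let $Z(t)$ be the maximum of $|\zeta_+|^2$ and $|\zeta_-|^2$ on the slice of
$\Delta$ at time $t$, and let
$\Lambda=\max_\Delta(|\partial_+R|+|\partial_-R|)/R$. Then
$\partial_\mp|\zeta_\pm|^2\leq\Lambda Z$. Integration along characteristics
gives $Z(t)\leq Z(0)+\Lambda\int_0^tZ$, so $Z\leq Z(0)e^{\Lambda L}$. This
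bounds, in turn, $\partial W$, $W$, $\partial q$ and $q$. Thus
\begin{equation}\label{eq:apriori}
|(\phi,\partial\phi)|\leq M,
\end{equation}
where $M$ depends on $L$ and the data but not on $t_0$. We take $M$ large
enough to bound the data on $[-L,L]$ too.

Write \eqref{eq:W}--\eqref{eq:q} as $\Box\phi=f(t,x,\phi,\partial\phi)$. Here
$f$ is $C^1$, since $R$ is $C^2$ and positive. Multiply $f$ by a smooth cutoff
equal to $1$ for $|(\phi,\partial\phi)|\leq M+1$ and apply Lemma
\ref{lem:picard}. If the resulting solution reached
$|(\phi,\partial\phi)|=M+1$ at a first time $t_0$, it would solve the original
system up to that time, contradicting \eqref{eq:apriori}. So it solves the
original system on all of $\Delta$. Any two $C^2$ solutions on $\Delta$ solve a
common truncated system, and therefore agree. The solutions for different $L$
now patch together.
\end{proof}

\section{Proof of the non-polarized stability}\label{sec:stability}

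Substitute $\log R=\log R_b+\rho$ and $W=W_b+w$ in \eqref{eq:W} and
\eqref{eq:q}. Since $\Box W_b+Q(\log R_b,W_b)=-(cW_b')'/c=0$, they become
\begin{equation}\label{eq:system}
\begin{aligned}
\cL_0w&=F_1:=\rho_xW_b'-Q(\rho,w)-\tfrac12e^{-4(W_b+w)}Q(q,q),\\
\cL_2q&=F_2:=-Q(\rho,q)+4Q(w,q),
\end{aligned}
\end{equation}
where $\cL_\kappa f=\Box f+Q(\log R_b-2\kappa W_b,f)$. Explicitly,
\[
\cL_\kappa f=f_{tt}+2f_t-f_{xx}-2\frac{\sigma'}{\sigma}f_x,\qquad
\sigma=c^{1/2}e^{-\kappa W_b},\qquad
\frac{\sigma'}{\sigma}=\tanh(2x)-\frac{\kappa W_0}{c}.
\]
The coefficients of $\cL_\kappa$ do not depend on $t$.

\subsection{The linear estimate.}

We use two standard facts on strongly continuous semigroups. Adding a bounded
operator to a generator gives a generator with the same domain
\cite[Chapter 3, Theorem 1.1]{P}. If $Y$ is in the domain of a generator $A$,
then so is $e^{tA}Y$, and $\frac{d}{dt}e^{tA}Y=Ae^{tA}Y=e^{tA}AY$
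\cite[Chapter 1, Theorem 2.4]{P}.

\begin{lemma}[Linear decay]\label{lem:linear}
For every $k\geq1$, the equations $\cL_0w=0$, $\cL_2q=0$ define a strongly
continuous semigroup $S(t)$ on $X_k$, with norm at most $C(k)\beta(t)$.
\end{lemma}

\begin{proof}
Fix $\kappa\in\{0,2\}$ and put $u=e^t\sigma f$. Using
$\sigma''/\sigma=(\sigma'/\sigma)'+(\sigma'/\sigma)^2$, we find
\[
e^t\sigma\,\cL_\kappa f=\Box u+Vu,\qquad
V=\frac{\sigma''}{\sigma}-1=\frac{1+\kappa^2W_0^2}{c^2}\geq0.
\]
Moreover $(u,u_t)=e^tJ(f,f_t)$, where $J(f,g)=(\sigma f,\sigma(f+g))$. The
function $\sigma$ is comparable to $c^{1/2}$, and $\sigma'/\sigma$ is bounded
with all its derivatives. By the Leibniz rule, $J$ is therefore an isomorphism
from $\Ht^k\times\Ht^{k-1}$ onto the unweighted space $\cH_k=H^k\times H^{k-1}$.

Let $A(u,v)=(v,u''-Vu)$. This is a bounded perturbation of the generator of the
free wave flow on $\cH_1$, so it is a generator on $\cH_1$ with domain $\cH_2$.
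The flow of $\cL_\kappa f=0$ is $e^{-t}J^{-1}e^{tA}J$. It remains to show that
$e^{tA}$ is strongly continuous on $\cH_k$ and that
\begin{equation}\label{eq:growth}
\norm{e^{tA}Y}_{\cH_k}\leq C(t+1)\norm{Y}_{\cH_k}.
\end{equation}

Let $k=1$. By density we may take $Y\in\cH_2$. The energy
$\int(u_t^2+u_x^2+Vu^2)\,dx$ of $(u,u_t)=e^{tA}Y$ is then conserved. As $V$ is
bounded and nonnegative,
$\norm{u_t}_{L^2}+\norm{u_x}_{L^2}\leq C\norm{Y}_{\cH_1}$. Integrating $u_t$ in
time gives $\norm{u}_{L^2}\leq C(t+1)\norm{Y}_{\cH_1}$, which proves
\eqref{eq:growth}.

For the induction, note that $V$ is bounded with all its derivatives. The
formula for $A$ thus shows that $Y\in\cH_{k+1}$ if and only if $Y,AY\in\cH_k$,
and that
\[
\norm{Y}_{\cH_{k+1}}\quad\text{is equivalent to}\quad
\norm{Y}_{\cH_k}+\norm{AY}_{\cH_k}.
\]
Since $e^{tA}$ commutes with $A$, both \eqref{eq:growth} and strong continuity
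pass from $k$ to $k+1$.
\end{proof}

\subsection{The source terms and Duhamel's formula.}

Fix $k\geq3$ and $k$-admissible data. Write $U_0$ for the data of $U$, and
\[
\norm{\cdot}=\norm{\cdot}_{X_k},\qquad m=m_k(0)\leq B,\qquad
\varepsilon=\norm{U_0}+m.
\]
Constants may now depend on $k$ and $B$. For $U\in X_k$ let
$N(t,U)=(0,F_1,0,F_2)$, where $w_t$ and $q_t$ are read as the second and fourth
components of $U$.

\begin{lemma}\label{lem:source}
The map $N:[0,\infty)\times X_k\to X_k$ is continuous. For
$\norm{U},\norm{\bar U}\leq1$,
\begin{align*}
\norm{N(t,0)}&\leq Cm\beta(t)^2,\\
\norm{N(t,U)-N(t,\bar U)}&\leq
C\big(m\beta(t)^2+\norm{U}+\norm{\bar U}\big)\norm{U-\bar U}.
\end{align*}
\end{lemma}

\begin{proof}
We estimate $F_1$ and $F_2$ in $\Ht^{k-1}$ using \eqref{eq:products}. By
\eqref{eq:rho}, $\rho_t$ and $\rho_x$ have $C^{k-1}$ norm at most $Cm\beta^2$.
Hence $\rho_xW_b'$ has norm at most $Cm\beta^2$, and $Q(\rho,w)$, $Q(\rho,q)$
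are linear maps $X_k\to\Ht^{k-1}$ of norm at most $Cm\beta^2$. For fixed $U$,
these three terms are continuous in $t$ by dominated convergence.

The terms $Q(q,q)$ and $Q(w,q)$ come from bounded bilinear maps
$X_k\times X_k\to\Ht^{k-1}$. Finally, $\norm{w}_{C^{k-1}}\leq C\norm{U}$, so by
the chain rule $U\mapsto e^{-4(W_b+w)}$ is bounded and Lipschitz from bounded
subsets of $X_k$ to $C^{k-1}$. The lemma follows.
\end{proof}

For $U\in C([0,\infty),X_k)$ define
\[
(\Phi U)(t)=S(t)U_0+\int_0^tS(t-s)N(s,U(s))\,ds.
\]
This is again a continuous curve in $X_k$.

\begin{lemma}\label{lem:classical}
If $\Phi U=U$, then $(R,W_b+w,q)$ is the solution given by Theorem
\ref{th:existence}.
\end{lemma}

\begin{proof}
The generator of $S$ is bounded from $X_k$ to $X_{k-1}$, and $N(s,U(s))$ is
continuous in $X_k$. We may therefore differentiate $U=\Phi U$ in $X_{k-1}$.
This shows that the second and fourth components of $U$ are the time
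derivatives of $w$ and $q$, that \eqref{eq:system} holds, and that
$w,q\in C^j([0,\infty),\Ht^{k-j})$ for $j=0,1,2$. As $k\geq3$, Sobolev's
inequality gives $w,q\in C^2([0,\infty)\times\R)$. Now use the uniqueness in
Theorem \ref{th:existence}.
\end{proof}

\subsection{The contraction and the proof of the main theorem.}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence and uniqueness follow from Theorem \ref{th:existence}. To prove the
decay, take $B=1$ and work in the Banach space of continuous curves
$U:[0,\infty)\to X_k$ with
\[
\norm{U}_*=\sup_{t\geq0}\frac{\norm{U(t)}}{\beta(t)}<\infty.
\]
For $0\leq s\leq t$ we have $\beta(t-s)\leq e^s\beta(t)$. Consequently
\begin{equation}\label{eq:convolution}
\int_0^t\beta(t-s)\beta(s)^2\,ds
\leq\beta(t)\int_0^\infty(s+1)^2e^{-s}\,ds=5\beta(t).
\end{equation}
Combine this with Lemmas \ref{lem:linear} and \ref{lem:source}, recalling that
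$\beta\leq1$. We obtain a constant $K\geq1$, independent of the data, such that
for $\norm{U}_*,\norm{\bar U}_*\leq1$
\begin{equation}\label{eq:contraction}
\norm{\Phi0}_*\leq K\varepsilon,\qquad
\norm{\Phi U-\Phi\bar U}_*\leq
K\big(m+\norm{U}_*+\norm{\bar U}_*\big)\norm{U-\bar U}_*.
\end{equation}
Choose $\delta=1/(20K^2)$, so that $\varepsilon<1/(10K^2)$. The ball
$\norm{U}_*\leq2K\varepsilon$ lies in the unit ball, and on it $\Phi$ has
Lipschitz constant at most $5K^2\varepsilon\leq\frac12$. It is mapped into
itself, because $\norm{\Phi U}_*\leq K\varepsilon+\frac12\norm{U}_*$. So $\Phi$
has a fixed point in this ball. By Lemma \ref{lem:classical} the fixed point is
the solution, and $\norm{U}_*\leq2K\varepsilon$ is \eqref{eq:decay}.
\end{proof}

\section{Large polarized perturbations and the function $a$}\label{sec:further}

\begin{proof}[Proof of Theorem \ref{th:polarized}]
Now $B$ and $\norm{U_0}$ are arbitrary. The bound
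$\norm{\Phi0}_*\leq K\varepsilon$ in \eqref{eq:contraction} used no smallness,
and holds with $K=K(k,B)$. The map $\Phi$ preserves the curves whose last two
components vanish. On them it is affine, $\Phi U=\Phi0+PU$, with $P$ coming
from the term $-Q(\rho,w)$. Lemma \ref{lem:linear} and the bound on this term
in the proof of Lemma \ref{lem:source} give
\[
\frac{\norm{PU(t)}}{\beta(t)}\leq
Cm\int_0^t(s+1)^2e^{-s}\,\frac{\norm{U(s)}}{\beta(s)}\,ds.
\]
Iterating, $\norm{P^nU}_*\leq(5Cm)^n\norm{U}_*/n!$. Hence
$U=\sum_{n\geq0}P^n\Phi0$ is a fixed point of $\Phi$ with
$\norm{U}_*\leq e^{5CB}K\varepsilon$, and Lemma \ref{lem:classical} yields
\eqref{eq:decay}.

By Sobolev's inequality, the derivatives of $w$ of order at most $k-1$ that
contain at most one $\partial_t$ are continuous. Since $\rho\in C^k$, equation
\eqref{eq:system} gives the same for the remaining ones, by induction on the
number of time derivatives. So the solution is of class $C^{k-1}$.
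\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:a}]
Subtracting \eqref{eq:a} for the background gives $\Box\hat a=h$, where
\[
h=\tfrac14Q(\rho,\rho+2\log R_b)-Q(w,w+2W_b)-\tfrac14e^{-4W}Q(q,q).
\]
The first derivatives of $\log R_b$ are bounded and $W_b'\in H^1$. So
\eqref{eq:rho}, \eqref{eq:decay} and the Cauchy--Schwarz and Sobolev
inequalities give $\norm{h(t)}_{L^1}+\norm{h(t)}_{C^0}\leq C\varepsilon\beta(t)$.
Now $\hat a$ is the sum of $Ih$ and the free wave with the data of $\hat a$. By
the definition of $I$ and \eqref{eq:I},
\[
|Ih|\leq\frac12\int_0^\infty\norm{h(s)}_{L^1}\,ds\leq C\varepsilon,\qquad
|\partial_\pm Ih|\leq\int_0^\infty\norm{h(s)}_{C^0}\,ds\leq C\varepsilon.
\]
D'Alembert's formula bounds the free wave by the remaining terms in the
statement.
\end{proof}

\end{document}
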